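\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\td}{\mathrm{td}}
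\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ind}{Ind}

\title[Harmonic forms in a conformal class]{Bott-Chern and Dolbeault harmonic forms in a conformal class of almost Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,J,g,\omega)$ be a compact connected almost Hermitian $4$-manifold with $J$ non integrable. We prove that every integer $k\ge h^{0,1}_{\delbar}(g)$ is the dimension of the space of Dolbeault harmonic $(0,1)$-forms, and of the space of Bott-Chern harmonic $(1,2)$-forms, for some metric conformal to $g$. The almost complex structure is kept fixed, and the metric is changed only in an arbitrarily small open set. As a consequence, we determine all the values of $h^{0,1}_{\delbar}=h^{1,2}_{BC}$ on $(M,J)$: they are the non negative integers which are at least $h^{2,0}_{\delbar}+\frac12(1+b^1-b^+)$. This settles the question of W.~Zhang \cite{Z} on the boundedness of almost complex Hodge numbers, which in dimension $4$ fails for every non integrable structure. Finally, we show that all the Hodge numbers are bounded on an open class of non integrable almost complex $6$-manifolds.
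\end{abstract}

\maketitle

\section{Introduction}
On a compact almost Hermitian manifold $(M,J,g,\omega)$, the \emph{Dolbeault Laplacian} $\Delta_{\delbar}=\delbar\delbar^*+\delbar^*\delbar$ is elliptic. Piovani and Tomassini, \cite{PT}, showed that the same is true for the \emph{Bott-Chern Laplacian}
\[
\tilde\Delta_{BC}=\del\delbar\delbar^*\del^*+\delbar^*\del^*\del\delbar+\del^*\delbar\delbar^*\del+\delbar^*\del\del^*\delbar+\del^*\del+\delbar^*\delbar,
\]
which on complex manifolds goes back to Kodaira and Spencer, \cite{KS}, and Schweitzer, \cite{S}. Write $\HH^{p,q}_{\delbar}$ and $\HH^{p,q}_{BC}$ for the kernels of these operators on $(p,q)$-forms, and $h^{p,q}_{\delbar}(g)$ and $h^{p,q}_{BC}(g)$ for their dimensions. When $J$ is integrable, these numbers are dimensions of cohomology groups, so they depend only on $J$. Kodaira and Spencer asked what happens to $h^{p,q}_{\delbar}$ when $J$ is not integrable, see \cite[Problem 20]{Hi}.

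In real dimension $4$, by Serre duality, there are four Hodge numbers to understand. The numbers $h^{1,0}_{\delbar}$ and $h^{2,0}_{\delbar}$ do not involve the metric, see Chen and Zhang, \cite{CZ}. Tardini and Tomassini, \cite{TT}, showed that $h^{1,1}_{\delbar}$ may depend on the metric, and Holt, \cite{Ho}, that its only possible values are $b^-$ and $b^-+1$. Its Bott-Chern counterpart is always $b^-+1$, by \cite{PT} and \cite{Ho}.

The remaining number, $h^{0,1}_{\delbar}$, has been studied through explicit computations. Holt and Zhang, \cite{HZ,HZ2}, found almost complex structures $J_b$ on the Kodaira-Thurston manifold for which it depends on the metric. They also showed that it becomes arbitrarily large when the parameter $b$, and hence the almost complex structure, is varied. The same phenomenon was found for $h^{1,2}_{BC}$ in \cite{PT,Ho}. This led Zhang, \cite[Section 2]{Z}, to introduce the almost complex invariants
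\[
\tilde h^{p,q}(M,J)=\sup_g h^{p,q}_{\delbar}(g),
\]
where $g$ ranges over the metrics compatible with a fixed $J$, and to raise the question of their finiteness. As he points out, in dimension $4$ the question is open only for $\tilde h^{0,1}=\tilde h^{2,1}$.

In this paper we find all the values of $h^{0,1}_{\delbar}$ and $h^{1,2}_{BC}$ on an arbitrary compact almost complex $4$-manifold. The main result is the following.

\begin{theorem*}[Theorem \ref{thm-main}]
Let $(M,J,g,\omega)$ be a compact almost Hermitian $4$-manifold, and let $U\subset M$ be an open set on which the Nijenhuis tensor does not vanish identically. For every integer $k\ge h^{0,1}_{\delbar}(g)$ there is a smooth real function $u$, with compact support in $U$, such that
\[
h^{0,1}_{\delbar}(e^ug)=h^{1,2}_{BC}(e^ug)=k.
\]
\end{theorem*}

No assumption is made on the topology of $M$, and $J$ may be arbitrarily close to an integrable structure. Combining this with a computation of the smallest value, we obtain the whole range.

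\begin{theorem*}[Corollary \ref{cor-range}]
Let $(M,J)$ be a compact almost complex $4$-manifold with $J$ non integrable. An integer $k$ is equal to $h^{0,1}_{\delbar}(g)=h^{1,2}_{BC}(g)$ for some almost Hermitian metric $g$ if and only if
\[
k\ge\max\Big\{0,\ h^{2,0}_{\delbar}+\frac{1+b^1-b^+}{2}\Big\}.
\]
In particular, $\tilde h^{0,1}(M,J)=\infty$.
\end{theorem*}

The proof does not exhibit the harmonic forms. Near a point where $J$ is not integrable we build a family of conformal factors, parametrized by $\C$, whose effect on the rest of the manifold disappears at infinity. It gives a family of Fredholm operators over $S^2$, and the analytic core of the paper is the proof that its index bundle is non trivial. Using $L$ points at once we get a family over $(S^2)^L$, whose characteristic classes force a kernel of dimension about $\sqrt L$. The idea of detecting large kernels by means of the classes of Koschorke, \cite{K}, is due to Atiyah and Jones, \cite{AJ}, who applied it to Dirac operators coupled to gauge fields. There the topology comes from the gauge group, whereas here it comes from concentrating the conformal factor at a point.

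The result is special to dimension $4$. We show in Proposition \ref{prop-six} that all the $\tilde h^{p,q}$ are finite for the standard almost complex structure of $S^6$, and for every structure close to it.\smallskip

The paper is arranged as follows. Section \ref{sec-prel} fixes the notation and states the results that we quote. In section \ref{sec-conf} we reduce the problem to a first order operator and compute the minimum of $h^{0,1}_{\delbar}$. In section \ref{sec-models} we study two model operators on $\C^2$, which are glued in section \ref{sec-sphere} to produce the family over $S^2$. Theorem \ref{thm-main} is proved in section \ref{sec-main}, and section \ref{sec-higher} deals with higher dimensions.

\section{Preliminaries}\label{sec-prel}
All almost complex manifolds are connected, without boundary, and oriented by $J$. We write $A^{p,q}$ for the space of smooth $(p,q)$-forms, $d=\mu+\del+\delbar+\ol\mu$ for the decomposition of the exterior differential, and $*$ for the $\C$-linear Hodge operator, so that $\delbar^*=-*\del*$. On a compact manifold, see \cite{PT},
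\begin{equation}\label{eq-harm}
\begin{aligned}
\alpha\in\HH^{p,q}_{\delbar}\ &\iff\ \delbar\alpha=0,\ \ \del*\alpha=0,\\
\alpha\in\HH^{p,q}_{BC}\ &\iff\ \del\alpha=0,\ \ \delbar\alpha=0,\ \ \del\delbar*\alpha=0.
\end{aligned}
\end{equation}
In dimension $4$, the index of $\delbar+\delbar^*:A^{0,0}\oplus A^{0,2}\to A^{0,1}$ is the Todd genus
\[
\td=\tfrac12(1-b^1+b^+).
\]
If $P$ is a first order operator such that $P^*P$ has the scalar principal symbol of a Laplacian, then a solution of $P\psi=0$ on a connected manifold which vanishes on a non empty open set is zero. This is the unique continuation theorem of Aronszajn, \cite{A}. We denote Sobolev spaces by $H^1$ and $H^{1/2}$.

We will use weighted spaces on $\Omega=\C^2$ or $\Omega=\C^2\setminus\{0\}$. Let $r=|z|$. Given positive functions $\varrho$ and $w$, define spaces $\sW$ and $\sL$ of $\C^2$-valued functions by the norms
\begin{equation}\label{eq-norms}
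\|\psi\|_{\sW}^2=\int_\Omega\frac{|\psi|^2+\varrho^2|\nabla\psi|^2}{w^2\varrho^4},\qquad
\|\phi\|_{\sL}^2=\int_\Omega\frac{\varrho^2|\phi|^2}{w^2\varrho^4}.
\end{equation}
Let $P$ be a first order elliptic system on $\Omega$ such that, near each end of $\Omega$, $rP$ agrees with a dilation invariant operator. The degrees of the non zero homogeneous solutions of the latter are called the \emph{orders} of $P$ at that end. We need the following result, see \cite{LM} and \cite[Chapter 5]{Me}.

\begin{theorem}\label{thm-lm}
Assume that near each end $\varrho=r$ and $w=r^a$, where $a$, which may depend on the end, is not the real part of an order. Then $P:\sW\to\sL$ is Fredholm. If $\psi\in\sW$ solves $P\psi=0$ on a given neighbourhood of an end, then it has there an asymptotic expansion in homogeneous terms, possibly multiplied by powers of $\log r$, whose degrees are the orders allowed by the weight. The expansion can be differentiated, and its remainders are bounded in terms of $\|\psi\|_{\sW}$.
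\end{theorem}

A continuous family $A$ of Fredholm operators between Hilbert bundles over a compact manifold $X$ has an index bundle $\Ind A\in K(X)$, see \cite[Appendix]{At}. It is homotopy invariant, and additive under compositions and short exact sequences. If $X$ is a disc $D$ and $A$ is invertible on $\del D$, the index lies in $K(D,\del D)\cong\Z$ and has the same properties; we call it the \emph{degree} of $A$. For a family of the form $\psi\mapsto\psi+\lambda(\psi)e$, with $\lambda$ a linear functional, the degree is, up to sign, the winding number of $1+\lambda(e)$ along $\del D$. Lastly, we state the Thom-Porteous formula in the form given by Koschorke, \cite{K}; see also \cite{AJ} and \cite[Section 14.4]{Fu}.

\begin{theorem}\label{thm-tp}
Let $A$ be a family of Fredholm operators of index $m-k$ over $X$, with $m,k\ge1$, and let $c_j$ be the Chern classes of $-\Ind A$. If $\dim\ker A_x<m$ for all $x\in X$, then $\det(c_{k+j-i})_{1\le i,j\le m}=0$ in $H^{2mk}(X;\Z)$.
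\end{theorem}

\section{Harmonic forms and conformal changes of the metric}\label{sec-conf}
Until section \ref{sec-higher}, $(M,J,g,\omega)$ is a compact almost Hermitian $4$-manifold. We first check that the two numbers in our theorem coincide.

\begin{lemma}\label{lem-bc}
We have $*\HH^{1,2}_{BC}=\HH^{0,1}_{\delbar}$.
\end{lemma}
\begin{proof}
Let $\gamma\in A^{1,2}$ and $\alpha=*\gamma\in A^{0,1}$. The equation $\delbar\gamma=0$ holds for reasons of bidegree, and $\del\gamma=0$ means $\delbar^*\alpha=0$. As $*$ is the identity on $A^{0,2}$, the equation $\del\delbar\alpha=0$ means $\delbar^*\delbar\alpha=0$, that is, $\delbar\alpha=0$. Now apply \eqref{eq-harm}.
\end{proof}

For a smooth real function $u$, define
\[
P_u:A^{0,0}\oplus A^{0,2}\to A^{0,1},\qquad P_u(f,\sigma)=\delbar f+e^{-u}\delbar^*(e^u\sigma).
\]
Here and below, adjoints are taken with respect to $g$. The difference $P_u-P_0$ has order zero and is linear in $du$. Hence $P_u$ has index $\td$, and unique continuation holds for $P_u$ and $P_u^*$. Passing from $g$ to $e^ug$ multiplies the operator $*$ on $1$-forms by $e^u$. Thus $\alpha\in A^{0,1}$ is harmonic for $e^ug$ if and only if $\delbar\alpha=0$ and $\delbar^*(e^u\alpha)=0$, i.e., $P_u^*(e^u\alpha)=0$. Therefore
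\begin{equation}\label{eq-coker}
h^{0,1}_{\delbar}(e^ug)=\dim\coker P_u=\dim\ker P_u-\td.
\end{equation}

The smallest value of $h^{0,1}_{\delbar}$ is given by a first variation argument, of the kind used for Dirac operators in \cite{Ma}.

\begin{proposition}\label{prop-min}
The minimum of $h^{0,1}_{\delbar}$ over all the almost Hermitian metrics on $(M,J)$ is $\max\{0,\,1+h^{2,0}_{\delbar}-\td\}$.
\end{proposition}
\begin{proof}
On $A^{0,1}$ the operator $*$ is a constant multiple of $\omega\wedge\cdot$. So, up to a bundle isomorphism, $P_0^*$ is the operator $D_\omega\alpha=(\del(\omega\wedge\alpha),\delbar\alpha)$. The pairs $(\varphi,\tau)\in A^{0,0}\oplus A^{2,0}$ such that
\begin{equation}\label{eq-ann}
\int_M\varphi\,\del(\omega\wedge\alpha)+\tau\wedge\delbar\alpha=0\qquad\forall\alpha\in A^{0,1}
\end{equation}
therefore form a space of dimension $h^{0,1}_{\delbar}+\td$. By Stokes' theorem, a pair with $\varphi$ constant satisfies \eqref{eq-ann} if and only if $\delbar\tau=0$. This gives $h^{0,1}_{\delbar}+\td\ge1+h^{2,0}_{\delbar}$.

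Assume that $\omega$ attains the minimum and that there is $0\ne\alpha\in\ker D_\omega$. Let $\omega'$ be any real $(1,1)$-form. The dimension of $\ker D_{\omega+t\omega'}$ is constant for small $t$, by upper semicontinuity, so $\alpha$ extends to a smooth curve $\alpha_t\in\ker D_{\omega+t\omega'}$. Differentiating at $t=0$ and pairing with a solution $(\varphi,\tau)$ of \eqref{eq-ann}, we get $\int_M\del\varphi\wedge\omega'\wedge\alpha=0$. Hence $\del\varphi\wedge\alpha=0$. Since $\alpha$ has type $(0,1)$ and is non zero on a dense set, $\del\varphi=0$, and $\varphi$ is constant by the maximum principle. Thus $h^{0,1}_{\delbar}+\td=1+h^{2,0}_{\delbar}$.
\end{proof}

\section{Two model operators on $\C^2$}\label{sec-models}
On flat $\C^2$, write $\sigma=S\,d\bar z_1\wedge d\bar z_2$, $\del_a=\del/\del z_a$, and identify a $(0,1)$-form with the pair of its components. The operator $P_u$ becomes
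\[
P^0_u(f,S)=\big(\delbar_1f+\del_2S+S\del_2u,\ \ \delbar_2f-\del_1S-S\del_1u\big).
\]
We identify a function $f$ with the pair $(f,0)$. Holomorphic functions are then in the kernel of $P^0_u$, for every $u$. Note also that
\begin{equation}\label{eq-gauge}
P^0_{u+v}(f,e^{-v}S)=e^{-v}P^0_u(f,S)+(1-e^{-v})\delbar f.
\end{equation}

\subsection*{Separation of variables}
Let $s=\log r^2$, denote $d/ds$ by a dot, and assume $u=u(s)$. Set
\[
E=z_1\del_1+z_2\del_2,\qquad Y=z_1\delbar_2-z_2\delbar_1,
\]
so that $Es=1$ and $Ys=0$. Away from the origin, $P^0_u(f,S)=(\phi_1,\phi_2)$ is equivalent to
\begin{equation}\label{eq-polar}
\begin{cases}
\ol Ef+\ol YS=\bar z_1\phi_1+\bar z_2\phi_2,\\
Yf-ES-\dot uS=z_1\phi_2-z_2\phi_1.
\end{cases}
\end{equation}
Let $\QQ_{p,q}$ be the space of harmonic polynomials of bidegree $(p,q)$. These spaces are irreducible under $SU(2)$, and $L^2(S^3)$ is their orthogonal sum, see \cite{Fo}. The field $Y$ is $SU(2)$-invariant and kills $\QQ_{p,0}$. For $q\ge1$ it maps $\QQ_{p,q}$ onto $\QQ_{p+1,q-1}$, and $\ol YY=-q(p+1)$ on $\QQ_{p,q}$, as one checks on $\bar z_1^qz_2^p$. So \eqref{eq-polar} splits into blocks of three types, whose homogeneous equations are the following.
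\begin{itemize}
\item[(A)] $(f,S)=(F(s)Q,0)$ with $Q\in\QQ_{p,0}$, and $\dot F=0$.
\item[(B)] $(f,S)=(0,T(s)Q)$ with $Q\in\QQ_{0,q}$, and $\dot T+\dot uT=0$.
\item[(C)] $(f,S)=(F(s)Q,T(s)YQ)$ with $Q\in\QQ_{p,q}$, $q\ge1$, and
\begin{equation}\label{eq-ode}
\dot F=-qF+q(p+1)T,\qquad \dot T=F-(p+1+\dot u)T.
\end{equation}
\end{itemize}
Where $\dot u=-\ell$ is constant, with $\ell\ge0$, each block has a basis of solutions which are homogeneous in $z$. Their degrees are $p$ in case (A), $2\ell+q$ in case (B), and
\begin{equation}\label{eq-orders}
\ell-1\pm\sqrt{(p+q+1-\ell)^2+4q\ell}
\end{equation}
in case (C). We call the last two solutions \emph{upper} and \emph{lower}, according to the sign. For any $u(s)$, a non zero real solution of \eqref{eq-ode} satisfies
\[
\frac{d}{ds}\big(e^{u+(p+q+1)s}FT\big)=e^{u+(p+q+1)s}\big(F^2+q(p+1)T^2\big)>0.
\]
Hence $FT>0$ for an upper solution and $FT<0$ for a lower one. Moreover,
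\begin{equation}\label{eq-sign}
\text{$FT>0$ persists as $s$ increases, and $FT<0$ persists as $s$ decreases.}
\end{equation}

For $\ell=0$ the orders are the integers other than $-1$ and $-2$. We will also use $\ell=10$. In this case the upper solutions and the solutions of type (B) have degree larger than $15$. The largest degree of a lower solution is
\[
\nu=9-\sqrt{40}=2.675\ldots,
\]
attained only for $(p,q)=(8,1)$, and the next one is $9-\sqrt{41}<2.6$. So $\nu$ is the only order in $[2.6,3)$. What matters in the choice $\ell=10$ is that $2<\nu<3$. For $Q\in\QQ_{8,1}$, let $\Gamma_Q$ be the lower solution with $F(0)=1$.

\subsection*{The inner and the outer model}
Fix a smooth radial function $\chi$ with $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$. Let $\OO$ be the space of holomorphic polynomials of degree at most $2$, with a fixed norm $|\cdot|$, and set
\[
\beta=2.7,\qquad \eta=(-\bar z_2,\bar z_1).
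\]
Choose a smooth radial function $u^{\inn}_0$ on $\C^2$ which is constant near $0$ and equal to $-10s$ for $r\ge1$. Let $\sW_{\inn}$, $\sL_{\inn}$ be the spaces \eqref{eq-norms} on $\C^2$ with $\varrho=\max\{r,1\}$ and $w=\varrho^\beta$. Let $\sW_{\inn}^\perp$ be the subspace on which $f$ is orthogonal to $\OO$ in $L^2(\{r\le1\})$.

Choose also a smooth radial function $u^{\out}_0$ on $\C^2\setminus\{0\}$ which is equal to $-10s$ for $r\le\frac12$ and to $0$ for $r\ge1$. Let $\sW_{\out}$, $\sL_{\out}$ be the spaces \eqref{eq-norms} on $\C^2\setminus\{0\}$ with $\varrho=r$, $w=r^\beta$ for $r\le1$, and $w=r^{-1}$ for $r\ge1$.

\begin{lemma}\label{lem-models}
The operators
\begin{equation}\label{eq-models}
P^0_{u^{\inn}}:\sW_{\inn}^\perp\to\sL_{\inn},\qquad P^0_{u^{\out}}:\chi\OO\oplus\sW_{\out}\to\sL_{\out}
\end{equation}
are isomorphisms for $u^{\inn}=u^{\inn}_0$ and $u^{\out}=u^{\out}_0$.
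\end{lemma}
\begin{proof}
Both operators are Fredholm by Theorem \ref{thm-lm}. Their kernels can be computed block by block. Since their images are closed, surjectivity follows once we solve \eqref{eq-polar} for right hand sides which lie in one block and have compact support in $\C^2\setminus\{0\}$.

Consider the inner operator. In each block, the solutions of the homogeneous equation which are smooth at $0$ form a line. In case (C) this line consists of upper solutions near $0$. By \eqref{eq-sign}, its non zero elements are not lower solutions near $\infty$, so they have a non zero upper component there. Comparing degrees with $\beta$, we see that the kernel on $\sW_{\inn}$ is $\OO$, which is a complement of $\sW_{\inn}^\perp$. Given a right hand side as above, take the solution which vanishes near $0$. By adding an element of the line, we can make it zero near $\infty$ in cases (A) and (B), and a lower solution near $\infty$ in case (C). It then lies in $\sW_{\inn}$.

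Consider the outer operator. Near $0$, the domain allows all the solutions of types (A) and (B) and the upper solutions, but not the lower ones. Near $\infty$, it allows only the lower solutions. By \eqref{eq-sign}, a solution which is lower near $\infty$ has a non zero lower component near $0$. Hence the kernel is zero. Given a right hand side as above, take the solution which vanishes near $\infty$. In case (C), cancel its lower component near $0$ by adding a solution which is lower near $\infty$. The result lies in the domain.
\end{proof}

We now break the radial symmetry. The perturbation of the inner model will convert the source $\eta$ into a solution of degree $\nu$, and the perturbation of the outer model will convert the latter into the function $z_2$. In the next statement, $O(r^a)$ includes the bound $O(r^{a-1})$ for the gradient, and all the bounds are uniform in $\zeta$.

\begin{lemma}\label{lem-coupling}
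There are a closed disc $D=\{|\zeta|\le\zeta_0\}$, smooth real functions $u^{\inn}_\zeta$ depending smoothly on $\zeta\in D$, and a smooth real function $u^{\out}$, equal respectively to $u^{\inn}_0$ and $u^{\out}_0$ outside $\{\frac12<r<1\}$, with the following properties.
\begin{itemize}
\item[(a)] The operators \eqref{eq-models} are isomorphisms for $u^{\inn}_\zeta$ and $u^{\out}$.
\item[(b)] There are bounded families $Q_\zeta\in\QQ_{8,1}$ and $\theta_\zeta\in\OO$, and smooth solutions of $P^0_{u^{\inn}_\zeta}\psi^{\inn}_\zeta=\eta$ on $\C^2$ and of $P^0_{u^{\out}}\psi^{\out}_\zeta=0$ on $\C^2\setminus\{0\}$, such that
\begin{align*}
\psi^{\inn}_\zeta&=\Gamma_{Q_\zeta}+O(r^{2.6}),\qquad \psi^{\out}_\zeta=O(r^{-3})&&\text{as }r\to\infty,\\
\psi^{\out}_\zeta&=\theta_\zeta+\Gamma_{Q_\zeta}+O(r^{2.9})&&\text{as }r\to0.
\end{align*}
\item[(c)] The coefficient $\Lambda(\zeta)$ of $z_2$ in $\theta_\zeta$ is continuous, has no zeros on $\del D$, and has winding number $1$ along $\del D$.
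\end{itemize}
\end{lemma}
\begin{proof}
Let $\vartheta\ge0$ be a non zero smooth radial function with support in $\{\frac12<r<1\}$. Let $G=\bar z_1z_2^8\in\QQ_{8,1}$, so that $YG=-z_2^9$. All the perturbations below are small, so (a) follows from Lemma \ref{lem-models}. We treat the two models in turn.

(I) Set $v_\zeta=\vartheta\,(\zeta z_2^9+\bar\zeta\bar z_2^9)$ and $u^{\inn}_\zeta=u^{\inn}_0+v_\zeta$. For $\phi=\eta$ the right hand side of \eqref{eq-polar} is $(0,e^s)$. Hence $P^0_{u^{\inn}_0}(0,T_0)=\eta$, where
\[
T_0(s)=e^{-u^{\inn}_0(s)}\int_s^\infty e^{u^{\inn}_0(s')+s'}ds'.
\]
This function is smooth on $\C^2$, and it equals $r^2/9$ for $r\ge1$. Let $\psi'_\zeta\in\sW^\perp_{\inn}$ solve
\[
P^0_{u^{\inn}_\zeta}\psi'_\zeta=(1-e^{-v_\zeta})\eta.
\]
It depends smoothly on $\zeta$, and $\psi'_0=0$. By Theorem \ref{thm-lm}, near $\infty$ it is the sum of an element of $\OO$, of some $\Gamma_{Q_\zeta}$, and of $O(r^{2.6})$. We define $\psi^{\inn}_\zeta$ by subtracting that element of $\OO$ from $(0,e^{-v_\zeta}T_0)+\psi'_\zeta$. By \eqref{eq-gauge}, it solves the required equation.

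The polynomial $Q_\zeta$ is the $\QQ_{8,1}$-component, on the unit sphere, of the first entry of $\psi'_\zeta$, so it is smooth in $\zeta$. The linear part of $\psi'_\zeta$ at $\zeta=0$ solves \eqref{eq-polar}, for $u^{\inn}_0$, with right hand side $(0,e^sv_\zeta)$. The term in $\bar\zeta$ lies in a block of type (B) and does not contribute to $Q_\zeta$. The term in $\zeta$ is $\zeta(FG,T\,YG)$, where $(F,T)$ solves \eqref{eq-ode} with $e^s\vartheta$ added to the right hand side of the second equation. Let $(F_1,T_1)$ be a non zero real solution of \eqref{eq-ode} which is upper near $0$. By \eqref{eq-sign}, $F_1$ has no zeros. The function $y=F_1T-T_1F$ vanishes near the origin and satisfies
\[
\dot y=-(10+\dot u^{\inn}_0)y+F_1e^s\vartheta .
\]
So $y\ne0$ for $s\ge0$, and $(F,T)$ is there a non zero lower solution. We conclude that
\begin{equation}\label{eq-Q}
Q_\zeta=a\zeta G+O(|\zeta|^2),\qquad a\ne0.
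\end{equation}

(II) Set $v=\vartheta\,(z_2\ol G+\bar z_2G)$ and consider $u^{\out}_0+tv$, for small real $t$. By (a), for each $Q\in\QQ_{8,1}$ the homogeneous equation has a unique solution $\hat\Gamma^t_Q$ in $\chi\Gamma_Q+(\chi\OO\oplus\sW_{\out})$. By Theorem \ref{thm-lm}, it is $O(r^{-3})$ near $\infty$, and it is $\theta+\Gamma_Q+O(r^{2.9})$ near $0$, for some $\theta\in\OO$. Let $\lambda_t(Q)$ be the coefficient of $z_2$ in $\theta$. It is $\C$-linear in $Q$ and smooth in $t$. We claim that $\lambda_t(G)\neq0$ for small $t\ne0$.

For $t=0$ we have $\hat\Gamma^0_G=(f,S)=(FG,T\,YG)$, where $(F,T)$ is now a real solution of \eqref{eq-ode} which is lower near $\infty$. Thus $\lambda_0(G)=0$, and $T$ has no zeros by \eqref{eq-sign}. By \eqref{eq-gauge},
\[
\hat\Gamma^t_G=(f,e^{-tv}S)-t\,(P^0_{u^{\out}_0})^{-1}(v\,\delbar f)+O(t^2).
\]
Let $F_2(s)z_2$ be the component of $(P^0_{u^{\out}_0})^{-1}(v\,\delbar f)$ in the block of type (A) with $Q=z_2$. It vanishes near $\infty$. Since $\ol Ef=9TG$, the first equation of \eqref{eq-polar} gives, on every sphere centred at the origin,
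\[
\dot F_2\int|z_2|^2=9T\int vG\bar z_2=9T\vartheta\int|z_2G|^2 .
\]
Hence $F_2$ is a non zero constant near the origin. This constant is the derivative of $-\lambda_t(G)$ at $t=0$, which proves the claim.

Fix such a $t$, and set $u^{\out}=u^{\out}_0+tv$ and $\psi^{\out}_\zeta=\hat\Gamma^t_{Q_\zeta}$. By \eqref{eq-Q} we have $\Lambda(\zeta)=a\lambda_t(G)\zeta+O(|\zeta|^2)$, so (c) holds if $\zeta_0$ is small.
\end{proof}

\section{A sphere of conformal factors at a non integrable point}\label{sec-sphere}

\subsection*{Gluing the models}
For $0<\eps<1/16$ and $\zeta\in D$, define a smooth function on $\C^2$, supported in $\{r\le1\}$, by
\[
u_{\eps,\zeta}(z)=
\begin{cases}
u^{\inn}_\zeta(z/\eps)-10\log\eps^2&\text{if }r\le\frac12,\\
u^{\out}(z)&\text{if }r\ge\eps.
\end{cases}
\]
Note that $r|du_{\eps,\zeta}|$ is bounded independently of $\eps$ and $\zeta$. Let $\sW$, $\sL$ be the spaces \eqref{eq-norms} on $\C^2$ with $\varrho=\max\{r,\eps\}$, $w=\varrho^\beta$ for $r\le1$, and $w=r^{-1}$ for $r\ge1$. As topological vector spaces they do not depend on $\eps$. Indeed $\sL=L^2$ and, by Hardy's inequality, $\sW$ is the completion $\dot H^1$ of $C^\infty_c$ in the norm $\|\nabla\psi\|_{L^2}$. The constant coefficient operator $P^0_0:\dot H^1\to L^2$ is an isomorphism, as one sees by Fourier transform.

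For $\psi=(f,S)\in\sW$, let $\pi\psi\in\OO$ be the orthogonal projection of $f$ onto $\OO$ in $L^2(\{r\le\eps\})$, and let $\lambda(\psi)$ be the coefficient of $z_2$ in $\pi\psi$. Denote by $\sX$ the space $\dot H^1$ with the norm
\[
\|\psi\|_{\sX}=|\pi\psi|+\|\psi-\chi\pi\psi\|_{\sW}.
\]

\begin{lemma}\label{lem-glue}
For small $\eps$, the operator $P^0_{u_{\eps,\zeta}}:\sX\to\sL$ has an inverse which is bounded independently of $\eps$ and $\zeta$.
\end{lemma}
\begin{proof}
Split $\phi\in\sL$ into its restrictions $\phi_{\inn}$ to $\{r\le\sqrt\eps\}$ and $\phi_{\out}$ to $\{r>\sqrt\eps\}$. Let $\psi_{\inn}$ be the solution for $\phi_{\inn}$ of the inner model, dilated by the factor $\eps$. Let $\chi\theta+\psi_{\out}$ be the solution for $\phi_{\out}$ of the outer model. Choose cut-off functions $\chi_{\inn}$ and $\chi_{\out}$ which are equal to $1$ on $\{r\le\sqrt\eps\}$ and on $\{r\ge\sqrt\eps\}$ respectively, vanish on $\{r\ge\frac12\}$ and on $\{r\le\eps\}$ respectively, and have gradients bounded by $C/(r|\log\eps|)$. Set
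\[
\psi=\chi\theta+\chi_{\inn}\psi_{\inn}+\chi_{\out}\psi_{\out}.
\]
Then $\pi\psi=\theta$. The dilation multiplies the two inner norms by the same factor, so $\|\psi\|_{\sX}\le C\|\phi\|_{\sL}$. The difference $P^0_{u_{\eps,\zeta}}\psi-\phi$ consists only of the terms in which $\chi_{\inn}$ or $\chi_{\out}$ is differentiated, and so has norm at most $C\|\phi\|_{\sL}/|\log\eps|$. A Neumann series gives a uniformly bounded right inverse. It is an inverse, because $P^0_{u_{\eps,\zeta}}$ is a compact perturbation of $P^0_0$ and has index $0$.
\end{proof}

\subsection*{The effect of the Nijenhuis tensor}
Let $x\in M$ be a point where the Nijenhuis tensor is not zero. Choose a local unitary frame $V_1,V_2$ of $T^{1,0}M$ such that the $(1,0)$-part of $[\ol V_1,\ol V_2]$ at $x$ is $2cV_2$, with $c\ne0$. Choose complex valued coordinates $z_1,z_2$ centred at $x$, with $V_a=\del_a$ at $x$. The linear part of $\ol V_az_b$ has the form $\sum_j(A^b_{aj}z_j+B^b_{aj}\bar z_j)$. Subtracting $\sum_{a,j}(A^b_{aj}\bar z_az_j+\frac12B^b_{aj}\bar z_a\bar z_j)$ from $z_b$ leaves only the skew part of $B^b$, which is determined by $[\ol V_1,\ol V_2]z_b$ at $x$. So we may assume that, in the coframe dual to $\ol V_1,\ol V_2$,
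\begin{equation}\label{eq-normal}
\delbar z_1=O(r^2),\qquad\delbar z_2=c\,\eta+O(r^2).
\end{equation}
In this frame and these coordinates, write $P_u=P^0_u+\EE_u$. Then
\begin{equation}\label{eq-E0}
|\EE_u\psi|\le C\big(r|\nabla\psi|+(1+r|du|)|\psi|\big).
\end{equation}
For a small $R_0>0$, to be fixed below, let $B=\{r\le R_0\}$. For $u$ supported in the interior of $B$, we extend $P_u$ from $B$ to $\C^2$ by
\[
\hat P_u=P^0_u+\chi(z/R_0)\,\EE_u:\dot H^1\to L^2.
\]
By \eqref{eq-E0} and Hardy's inequality, $\hat P_0$ is an isomorphism if $R_0$ is small.

By Lemma \ref{lem-coupling}(c), we can fix $\kappa>0$ such that $\kappa|c\Lambda|\ge3$ on $\del D$. Our conformal factors are
\begin{equation}\label{eq-factor}
u(z)=u_{\eps,\zeta}(z/R),\qquad R=\kappa\,\eps^{\nu-2},
\end{equation}
with $\eps$ so small that $4R\le R_0$. To study $\hat P_u$, we use $z/R$ as the coordinate and multiply the operator by $R$. It then takes the form $P_{\eps,\zeta}=P^0_{u_{\eps,\zeta}}+\EE$, where $\EE$ vanishes for $r\ge2R_0/R$ and
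\begin{equation}\label{eq-E}
|\EE\psi|\le CR\,(r|\nabla\psi|+|\psi|).
\end{equation}
The operator $\EE:\sX\to\sL$ is not small, but we will see that it is small up to a term of rank one. Set
\[
P'_{\eps,\zeta}\psi=P_{\eps,\zeta}\psi-cR\,\lambda(\psi)\,\chi\eta .
\]

\begin{proposition}\label{prop-degree}
If $R_0$ is small enough, the following hold for all small $\eps$.
\begin{itemize}
\item[(a)] For $\zeta\in D$, the operator $P'_{\eps,\zeta}:\sX\to\sL$ has an inverse which is bounded independently of $\eps$ and $\zeta$.
\item[(b)] For $\zeta\in\del D$, the operator $P_{\eps,\zeta}:\sX\to\sL$ has an inverse of norm at most $C\eps^{\nu-\beta}$.
\item[(c)] The family $\zeta\mapsto P_{\eps,\zeta}$ over $D$ has degree $\pm1$.
\end{itemize}
\end{proposition}
\begin{proof}
We omit the subscripts, and write $\EE'=P'-P^0$. The proof has three steps.

(I) We prove (a). Since $R\varrho\le2R_0$ on the support of $\EE$, \eqref{eq-E} gives $\|\EE\psi\|_{\sL}\le CR_0\|\psi\|_{\sW}$. On $\{r\le1\}$, by \eqref{eq-normal},
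\[
\EE1=0,\qquad\EE z_1=O(R^2r^2),\qquad\EE z_2=cR\,\eta+O(R^2r^2),
\]
while by \eqref{eq-E} $\EE$ sends homogeneous quadratic polynomials to $O(Rr^2)$. Since $\beta<3$, a function which is $O(r^2)$ and supported in $\{r\le2\}$ has norm in $\sL$ bounded independently of $\eps$. Therefore
\begin{equation}\label{eq-poly}
\|\EE'(\chi\theta)\|_{\sL}\le CR\,|\theta|\qquad\forall\theta\in\OO.
\end{equation}
As $\EE'=\EE$ on $\ker\pi$, the norm of $\EE':\sX\to\sL$ is at most $CR_0$, with $C$ independent of $R_0$, $\eps$ and $\zeta$. For small $R_0$, which we now fix, (a) follows from Lemma \ref{lem-glue}.

(II) Let $e=cR\,(P')^{-1}(\chi\eta)$, so that
\begin{equation}\label{eq-fact}
P\psi=P'(\psi+\lambda(\psi)e).
\end{equation}
We claim that, uniformly in $\zeta\in D$ as $\eps\to0$,
\begin{equation}\label{eq-det}
1+\lambda(e)=1+\kappa c\,\Lambda(\zeta)+o(1).
\end{equation}
Let $\chi_\eps=\chi(z/\sqrt\eps)$, and consider the approximate solution $\Psi=\chi\theta_\zeta+\Psi'$, where
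\[
\Psi'=\chi_\eps\,\eps^\nu\psi^{\inn}_\zeta(z/\eps)+(1-\chi_\eps)(\psi^{\out}_\zeta-\chi\theta_\zeta).
\]
We have $P^0(\eps^\nu\psi^{\inn}_\zeta(z/\eps))=\eps^{\nu-2}\eta$ for $r\le\frac12$. Since $\Gamma_{Q_\zeta}$ is homogeneous of degree $\nu$, the two functions being glued differ by $O(\eps^{\nu-2.6}r^{2.6}+r^{2.9})$ on $\{\sqrt\eps\le r\le2\sqrt\eps\}$. Recalling that $\beta=2.7$, we get
\[
\|P^0\Psi-\eps^{\nu-2}\chi_\eps\eta\|_{\sL}\le C(\eps^{\nu-2.65}+\eps^{0.1}),\qquad
\|\eps^{\nu-2}(\chi-\chi_\eps)\eta\|_{\sL}\le C\eps^{\nu-2.35}.
\]
Both tend to $0$. Next we estimate $\EE'\Psi$. The function $|\Psi'|+\varrho|\nabla\Psi'|$ is $O(\varrho^\nu)$ for $r\le1$, and $O(r^{-3})$ for $r\ge1$. Hence $\|\EE\Psi'\|_{\sL}\le CR$ by \eqref{eq-E}, and $|\lambda(\Psi')|\le C\eps^{\nu-1}$. Moreover
\begin{equation}\label{eq-eta}
\|R\,\chi\eta\|_{\sL}\le CR\,\eps^{2-\beta}\le C\eps^{\nu-\beta}.
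\end{equation}
Together with \eqref{eq-poly}, these bounds give $\|\EE'\Psi\|_{\sL}\le C(R+\eps^{2\nu-1-\beta})$, which tends to $0$. Thus $P'\Psi=\eps^{\nu-2}\chi\eta+o(1)$ in $\sL$. By (a) and \eqref{eq-factor}, $e=\kappa c\,\Psi+o(1)$ in $\sX$. Since $\lambda$ is uniformly bounded on $\sX$ and $\lambda(\Psi)=\Lambda(\zeta)+o(1)$, the claim follows.

(III) By \eqref{eq-det} and the choice of $\kappa$, for small $\eps$ the function $1+\lambda(e)$ has modulus at least $1$ on $\del D$, and has the same winding number as $\Lambda$. Then (c) follows from \eqref{eq-fact}, because $P'$ is invertible on all of $D$. On $\del D$, the inverse of $\psi\mapsto\psi+\lambda(\psi)e$ is $\psi\mapsto\psi-\lambda(\psi)e/(1+\lambda(e))$. Since $\|e\|_{\sX}\le C\eps^{\nu-\beta}$ by \eqref{eq-eta}, we obtain (b).
\end{proof}

\subsection*{Boundary values}
We return to the original coordinates. As $\eps\to0$ the operators $P_u$ do not converge in norm, but we will show that, for $\zeta\in\del D$, the boundary values of their solutions do. See \cite{BW} for the general theory of such boundary values.

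For $u$ supported in the interior of $B$, let
\[
\NN(u)=\{\psi\in H^1(B)\,:\,P_u\psi=0\},\qquad\CC(u)=\NN(u)|_{\del B}\subset H^{1/2}(\del B).
\]
The operator $P_u:H^1(B)\to L^2(B)$ is surjective. Indeed, by unique continuation for $P_u^*$, any element of $L^2(B)$ has an extension to $M$ which is orthogonal to $\ker P_u^*$. The trace map is injective on $\NN(u)$, by unique continuation applied to the extension by zero. It has closed image, by the elliptic estimate $\|\psi\|_{H^1}\le C(\|\psi|_{\del B}\|_{H^{1/2}}+\|\psi\|_{L^2})$ on $\NN(u)$. Hence $\CC(u)$ is a closed subspace isomorphic to $\NN(u)$, and its orthogonal projection depends continuously, in norm, on $u\in C^1$.

Let $\CC_{\ext}$ be the space of traces of the elements of $\dot H^1$ which solve $\hat P_0\psi=0$ outside $B$. If $\hat P_u$ is injective, then $\CC(u)\cap\CC_{\ext}=0$, since two solutions with the same trace glue to an element of $\ker\hat P_u$. Moreover
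\[
H^{1/2}(\del B)=\CC(0)\oplus\CC_{\ext}.
\]
Indeed, the projection $\Pi$ onto $\CC(0)$ is the bounded operator given by
\begin{equation}\label{eq-Pi}
\Pi(\psi|_{\del B})=(\psi-\hat P_0^{-1}P_0\psi)|_{\del B},\qquad\psi\in H^1(B),
\end{equation}
where $P_0\psi$ is extended by zero outside $B$. By a \emph{$\delta$-graph} we mean the graph of an operator $\CC(0)\to\CC_{\ext}$ of norm at most $\delta$.

\begin{proposition}\label{prop-sphere}
For every $\delta>0$ there are smooth real functions $u_\xi$, $\xi\in S^2=\C\cup\{\infty\}$, supported in the interior of $B$ and with $u_\infty=0$, such that:
\begin{itemize}
\item[(a)] the subspace $\CC(u_\xi)$ depends continuously on $\xi\in S^2$;
\item[(b)] each $\CC(u_\xi)$ has a subspace of codimension at most $1$ which is contained in a $\delta$-graph;
\item[(c)] $1-\Pi$ is compact on $\CC(u_\xi)$, and the operators $\Pi:\CC(u_\xi)\to\CC(0)$ form a Fredholm family whose index bundle has first Chern number $\pm1$.
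\end{itemize}
\end{proposition}
\begin{proof}
Fix a small $\eps_0$. For $\xi\in\C$, let $u_\xi$ be the function \eqref{eq-factor} with
\[
(\eps,\zeta)=(\eps_0,\xi)\ \text{ if }\xi\in D,\qquad
(\eps,\zeta)=\Big(\frac{\eps_0\zeta_0}{|\xi|},\frac{\zeta_0\xi}{|\xi|}\Big)\ \text{ if }\xi\notin D.
\]

Let $K$ be either $P'_{\eps,\zeta}$ with $\zeta\in D$, or $P_{\eps,\zeta}$ with $\zeta\in\del D$, and let $\CC_K$ be the space of traces of the solutions of $K\psi=0$ on $B$. We claim that $\CC_K$ is a $\delta'$-graph, with $\delta'=CR\,\|K^{-1}\|$. Take $\psi_0\in\NN(0)$ with trace of norm $1$. By interior estimates, $|\psi_0|\le C$ on $\{r\le R_0/2\}$. In the dilated coordinate, $\phi=K((1-\chi)\psi_0)$ is supported in $\{1\le r\le2\}$, and $\|\phi\|_{\sL}\le C$. The function $(1-\chi)\psi_0-K^{-1}\phi$ solves $K\psi=0$ on $B$, and the trace of $K^{-1}\phi$ lies in $\CC_{\ext}$. Undoing the dilation multiplies the integral of $|\nabla\psi|^2+r^{-2}|\psi|^2$ over the exterior of $B$ by $R^2$, so this trace has norm at most $CR\,\|K^{-1}\|$. Thus $\CC_K$ contains a $\delta'$-graph. It is equal to it, because the injectivity of $K$ gives $\CC_K\cap\CC_{\ext}=0$.

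Apply the claim to $K=P_{\eps,\zeta}$. By Proposition \ref{prop-degree}(b), $\delta'\le C\eps^{2\nu-2-\beta}$, which tends to $0$ with $\eps$. Hence $\CC(u_\xi)\to\CC(0)$ as $\xi\to\infty$, proving (a). Apply it next to $K=P'_{\eps,\zeta}$. Then $\delta'\le CR\le\delta$ if $\eps_0$ is small. The elements of $\NN(u_\xi)$ with $\lambda(\psi)=0$ solve $K\psi=0$, proving (b).

For (c), let $u=u_\xi$ and $V=\hat P_u-\hat P_0$, an operator of order zero supported in $B$. Let $\Theta=1+\hat P_0^{-1}V$, acting on $H^1(B)$. By \eqref{eq-Pi}, $\Pi(\psi|_{\del B})=(\Theta\psi)|_{\del B}$ for $\psi\in\NN(u)$. Since $V:H^1(B)\to L^2$ is compact, so is $1-\Pi$ on $\CC(u)$. As $P_0\Theta=P_u$, the triple $(\Theta|_{\NN(u)},\Theta,1)$ maps the exact sequence
\[
0\longrightarrow\NN(u)\longrightarrow H^1(B)\overset{P_u}{\longrightarrow}L^2(B)\longrightarrow0
\]
to the corresponding sequence for $u=0$. Furthermore, the operator $\hat P_0^{-1}\hat P_u$ on $\dot H^1$ is the identity on the kernel of the restriction map $\dot H^1\to H^1(B)$, and it induces $\Theta$ on the quotient. It follows that $\Pi:\CC(u_\xi)\to\CC(0)$ is Fredholm, that it is invertible exactly when $\hat P_{u_\xi}$ is, and that the two families have the same degree over $D$. By Proposition \ref{prop-degree}, they are invertible outside the interior of $D$, and the degree is $\pm1$.
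\end{proof}

\section{The values of $h^{0,1}_{\delbar}$ and $h^{1,2}_{BC}$ on almost Hermitian 4-manifolds}\label{sec-main}
We now place the spheres of Proposition \ref{prop-sphere} at many points of $M$.

\begin{theorem}\label{thm-main}
Let $(M,J,g,\omega)$ be a compact almost Hermitian $4$-manifold, and let $U\subset M$ be an open set on which the Nijenhuis tensor does not vanish identically. For every integer $k\ge h^{0,1}_{\delbar}(g)$ there is a smooth real function $u$, with compact support in $U$, such that
\[
h^{0,1}_{\delbar}(e^ug)=h^{1,2}_{BC}(e^ug)=k.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem-bc} and \eqref{eq-coker}, we must find $u$ with $\dim\ker P_u=m$, where $m=k+\td$. We may assume $k>h^{0,1}_{\delbar}(g)$, so that $k\ge1$ and $m>\dim\ker P_0$. Let $L=mk$. Choose disjoint balls $B_1,\dots,B_L\subset U$ as in section \ref{sec-sphere}, and mark with an index $j$ the objects attached to $B_j$. We argue in three steps: we rewrite the equation $P_u\psi=0$ as a boundary value problem, we show that the dimension of its kernel reaches $m$, and we show that no value is skipped.

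(I) Let $M_0$ be the complement of the interiors of the balls, and let $\mathcal B=\bigoplus_jH^{1/2}(\del B_j)$. Given closed subspaces $\CC_j\subset H^{1/2}(\del B_j)$, define
\begin{gather*}
A(\CC_1,\dots,\CC_L):H^1(M_0)\oplus\bigoplus_j\CC_j\longrightarrow L^2(M_0)\oplus\mathcal B,\\
(\psi,\gamma)\longmapsto(P_0\psi,\ \psi|_{\del M_0}-\gamma).
\end{gather*}
If $\CC_j=\CC_j(u_j)$ and $u=\sum_ju_j$, this operator has the same kernel and cokernel as $P_u$ on $M$. To see this, consider the operator
\[
H^1(M_0)\oplus\bigoplus_jH^1(B_j)\longrightarrow L^2(M)\oplus\mathcal B
\]
which applies $P_u$ on each piece and records the jumps across the spheres. Its component in $\mathcal B$ is surjective, and its restriction to the kernel of that component is $P_u$ on $H^1(M)$. Its component in $\bigoplus_jL^2(B_j)$ is also surjective, and its restriction to the kernel of that component is $A$.

(II) Choose in each ball a family $u_{j,\xi}$ as in Proposition \ref{prop-sphere}, with any $\delta_j>0$. For $\xi=(\xi_1,\dots,\xi_L)\in(S^2)^L$, set
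\[
u(\xi)=\sum_ju_{j,\xi_j},\qquad A_\xi=A\big(\CC_1(u_{1,\xi_1}),\dots,\CC_L(u_{L,\xi_L})\big).
\]
By Proposition \ref{prop-sphere}(a) and step (I), $A_\xi$ is a continuous family of Fredholm operators of index $\td=m-k$. For every $\xi$, including the points with some $\xi_j=\infty$, the function $u(\xi)$ is smooth and $\ker A_\xi\cong\ker P_{u(\xi)}$.

By Proposition \ref{prop-sphere}(c), $A_\xi$ differs from
\[
A\big(\CC_1(0),\dots,\CC_L(0)\big)\circ(1\oplus\Pi_1\oplus\dots\oplus\Pi_L)
\]
by a continuous family of compact operators. So its index bundle is the sum of a trivial class and of the pull-backs of the index bundles of the $\Pi_j$. Let $x_j$ be the pull-back of a generator of $H^2(S^2;\Z)$ by the $j$-th projection. With a suitable choice of signs, and since $x_j^2=0$, the total Chern class of $-\Ind A$ is
\[
\prod_j(1+x_j)=\exp(y),\qquad y=x_1+\dots+x_L.
\]
Thus $c_j=y^j/j!$, and
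\[
\det(c_{k+j-i})_{1\le i,j\le m}=y^{L}\det\Big(\frac1{(k+j-i)!}\Big)_{1\le i,j\le m}
=L!\prod_{i=0}^{m-1}\frac{i!}{(k+i)!}\ x_1\cdots x_L\ne0.
\]
The coefficient is the classical degree of the Grassmannian of $m$-planes in $\C^{m+k}$, see \cite[Section 14.7]{Fu}. By Theorem \ref{thm-tp}, $\dim\ker A_\xi\ge m$ for some $\xi$.

(III) We now choose the numbers $\delta_j$, and the corresponding families, one after the other. Let $m_j$ be the maximum of $\dim\ker A_\xi$ over the points with $\xi_{j+1}=\dots=\xi_L=\infty$. It depends only on the first $j$ families, and $m_0=\dim\ker P_0<m$.

Assume that the first $j$ families have been chosen. The space $(S^2)^j$ is compact, and the dimension of the kernel of a Fredholm operator is upper semicontinuous. So there is $\delta_{j+1}>0$ such that, at all the points above, the kernel of $A$ still has dimension at most $m_j$ when $\CC_{j+1}(0)$ is replaced by any $\delta_{j+1}$-graph. Choose the next family with this $\delta_{j+1}$. Then Proposition \ref{prop-sphere}(b) gives
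\[
m_{j+1}\le m_j+1.
\]
By step (II), $m_L\ge m$. Hence $m_j=m$ for some $j$, and at a point $\xi$ where this maximum is attained we have $\dim\ker P_{u(\xi)}=m$.
\end{proof}

\begin{corollary}\label{cor-range}
Let $(M,J)$ be a compact almost complex $4$-manifold with $J$ non integrable. An integer $k$ is equal to $h^{0,1}_{\delbar}(g)=h^{1,2}_{BC}(g)$ for some almost Hermitian metric $g$ if and only if
\[
k\ge\max\Big\{0,\ h^{2,0}_{\delbar}+\frac{1+b^1-b^+}{2}\Big\}.
\]
All these values are attained in a single conformal class. In particular, $\tilde h^{0,1}(M,J)=\infty$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop-min}, the right hand side is the minimum of $h^{0,1}_{\delbar}$. By the Newlander-Nirenberg theorem, the Nijenhuis tensor is not identically zero. Apply Theorem \ref{thm-main} to a metric which attains the minimum.
\end{proof}

In \cite{PT}, Bott-Chern and Dolbeault harmonic forms were shown to differ on the Kodaira-Thurston manifold, in particular in bidegrees $(1,2)$ and $(0,1)$. Among almost Hermitian metrics, the gap can be made arbitrarily large for every non integrable structure.

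\begin{corollary}
On a compact almost complex $4$-manifold with $J$ non integrable, the differences $h^{1,2}_{BC}-h^{1,2}_{\delbar}$ and $h^{0,1}_{\delbar}-h^{0,1}_{BC}$ are unbounded above in every conformal class of almost Hermitian metrics.
\end{corollary}
\begin{proof}
By Serre duality and \eqref{eq-harm}, the numbers $h^{1,2}_{\delbar}=h^{1,0}_{\delbar}$ and $h^{0,1}_{BC}$ do not depend on the metric. So the statement follows from Theorem \ref{thm-main}.
\end{proof}

\begin{remark}
A conformal class contains at most one almost K\"ahler metric, up to scale. Our method therefore does not decide whether $h^{0,1}_{\delbar}$ is bounded on the almost K\"ahler metrics compatible with a fixed $J$.
\end{remark}

\section{Almost complex manifolds of higher dimension}\label{sec-higher}
Let $(M,J)$ be a compact non integrable almost complex $4$-manifold, and let $X$ be any compact almost complex manifold. For a product metric on $M\times X$, the pull-back of a harmonic $(0,1)$-form on $M$ is harmonic. So $\tilde h^{0,1}(M\times X)=\infty$, and Zhang's question has a negative answer in every dimension $2n\ge4$.

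On the other hand, non integrability alone is no longer sufficient in dimension $6$. The condition below is a definiteness assumption on the Nijenhuis tensor, of the type studied by Bryant in \cite{B}.

\begin{proposition}\label{prop-six}
Let $(M,J)$ be a compact almost complex $6$-manifold such that $\ol\mu(\gamma)\wedge\ol\gamma\ne0$ for every non zero covector $\gamma$ of type $(1,0)$. Then $\tilde h^{p,q}(M,J)$ is finite for all $p,q$.
\end{proposition}
\begin{proof}
By Serre duality we may assume $q\le1$. It is enough to show that $\ker\delbar\cap A^{p,q}$, which does not depend on the metric, is finite dimensional. Since $\delbar^2=-(\ol\mu\del+\del\ol\mu)$, this space is the kernel of the first order operator $(\delbar,\ \ol\mu\del+\del\ol\mu)$. Its symbol at the real covector $\gamma+\ol\gamma\ne0$ is
\[
\alpha\longmapsto(\ol\gamma\wedge\alpha,\ \ol\mu(\gamma)\wedge\alpha).
\]
For $q=0$ the first component is injective. For $q=1$ its kernel consists of the forms $\ol\gamma\wedge\alpha'$, with $\alpha'$ of type $(p,0)$, and the second component is injective on them by hypothesis. An operator with injective symbol on a compact manifold has finite dimensional kernel.
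\end{proof}

The hypothesis is open in the $C^1$ topology. It holds on every strictly nearly K\"ahler $6$-manifold, and so on $S^6$. Indeed, in a local unitary coframe one has there $\ol\mu(\gamma^1)=a\,\ol\gamma^2\wedge\ol\gamma^3$ and its cyclic permutations, with $a\ne0$, see \cite{B,V}, so that $\ol\mu(\gamma)\wedge\ol\gamma=a|\gamma|^2\,\ol\gamma^1\wedge\ol\gamma^2\wedge\ol\gamma^3$.

\end{document}
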